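\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[vcentermath]{youngtab}

\def\tab(#1){\,\mbox{\tiny$\young(#1)$}\,}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\h}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\hla}{\mathcal{H}^{\rhd\la}}
\newcommand{\hmu}{\mathcal{H}^{\rhd\mu}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\RowT}{\mathcal{T}_{\mathrm{r}}}
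\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\RStd}{RStd}

\title{On the relations between tableau homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Lyle on the Hecke algebras of type $A$: the cellular analogue of the kernel intersection theorem and the $q$-analogue of a formula of Fayers and Martin. Both are deduced, over an arbitrary commutative ring, from one rule for splitting and merging the rows of a tableau. The first then follows by Garnir straightening, and the second becomes a congruence between polynomials in $q$-commuting variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\h$ be the Hecke algebra of the symmetric group $\sym_n$. The standard method for finding homomorphisms between its Specht modules goes back to James~\cite{James} and has two ingredients. One needs to know how a Specht module is obtained from a permutation module, and one needs linear relations between the homomorphisms indexed by tableaux. Lyle supplied both for the cell modules of the Murphy basis. Her first theorem~\cite[Theorem~2.3]{Lyle} gives generators for the kernel of $M^\mu\to S^\mu$; it was extended to the Ariki--Koike algebras by Corlett~\cite{Corlett}. Her second~\cite[Theorem~2.9]{Lyle} is a closed formula for moving all copies of an entry into an adjacent row, and is a $q$-analogue of~\cite[Lemma~7]{FM}. The proof of the first works through the semistandard basis of $M^\mu$. The proof of the second passes through a chain of two-row cases and then adds the other rows. Both need long calculations with products of the elements $T_w$. Fayers~\cite{Fayers} later obtained a Garnir-type relation for two rows and extended it by row removal. This gives a general straightening algorithm, though Lyle's closed formula is not derived there.

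Here we prove both theorems in full generality, with no calculations with reduced expressions, no reduction to two rows and no semistandard basis theorem. We start from a rule for splitting and merging rows, which is known: it drives~\cite[Section~3]{Fayers}, and the two operations generate the $q$-Schur category~\cite{Brundan}. We prove it by a direct count, for any number of rows. For the first theorem we then follow the classical plan of deducing the Garnir relations from relations between adjacent rows, as Akin, Buchsbaum and Weyman~\cite{ABW} did for Schur and Weyl modules; see~\cite{HH} for quantum versions of these modules. For the second theorem, we observe that the relations which move a single entry amount to a principal right ideal in an algebra of $q$-commuting variables, and we read off the formula from the $q$-multinomial theorem. As far as we know, this argument is new. For $q=1$, two rows and the smallest entry, Maliakas and Stergiopoulou~\cite[Lemma~4.2]{MS} give an inductive proof using binomial identities.

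Section~\ref{Main} fixes notation, lists the standard facts that we assume and states the two theorems. Their proofs are in Section~\ref{Proofs}. In Section~\ref{DJ} we transfer the second theorem to the Specht modules of Dipper and James. We do not revisit the computations of particular homomorphism spaces to which the theorems are applied in~\cite{Lyle}.

\section{Main results}\label{Main}

\subsection{The Hecke algebras of type $A$}

Our conventions are those of Mathas~\cite{Mathas}. Fix a commutative ring $R$ and a unit $q\in R$. The algebra $\h=\h_{R,q}(\sym_n)$ has generators $T_1,\dots,T_{n-1}$, which satisfy the braid relations and $(T_i+1)(T_i-q)=0$, and it has a basis $\{T_w\mid w\in\sym_n\}$. We write $\ell$ for the length function and $\ast$ for the anti-automorphism $T_w\mapsto T_{w^{-1}}$.

Let $\N=\{0,1,2,\dots\}$. For $\gamma\in\N^b$ put
\[|\gamma|=\sum_j\gamma_j,\qquad \gamma_{<i}=\sum_{j<i}\gamma_j,\qquad \gamma_{>i}=\sum_{j>i}\gamma_j.\]
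The unit vectors are $\eps_1,\dots,\eps_b$, the componentwise order is $\leq$ and the dominance order is $\unrhd$. Compositions may have zero parts. We set $[m]=1+q+\dots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]$. The Gaussian polynomial $\gauss mk$, which equals $[m]!/([k]![m-k]!)$ when $q$ is an indeterminate, has the usual description
\begin{equation}\label{Gauss}
\gauss mk=\sum_{J\subseteq\{1,\dots,m\},\ |J|=k}q^{\#\{(j,j')\,\mid\, j\in J,\ j'\notin J,\ j>j'\geq1\}}.
\end{equation}

For a composition $\rho$ of $n$, let $\ft^\rho$ be the $\rho$-tableau containing $1,\dots,n$ in order along successive rows. Let $\sym_\rho$ be its row stabilizer, where $\sym_n$ acts on entries from the right, and put
\[m_\rho=\sum_{w\in\sym_\rho}T_w,\qquad M^\rho=m_\rho\h.\]
If $\ft=\ft^\rho w$, write $d(\ft)=w$. The sets of row-standard and of standard tableaux of this form are $\RStd(\rho)$ and, if $\rho$ is a partition, $\Std(\rho)$. We use three facts from~\cite[Chapter~3]{Mathas}.

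\begin{enumerate}
\item[(A)] Let $w\in\sym_n$ and let $\fs$ be obtained by sorting each row of $\ft^\rho w$. Then $w=v\,d(\fs)$, where $v\in\sym_\rho$ records the relative order of the entries within the rows of $\ft^\rho w$. In particular, $\ell(v)$ counts the pairs in a common row of $\ft^\rho w$ which are out of order. For all $v\in\sym_\rho$ and $\fs\in\RStd(\rho)$ we have
\[\ell(v\,d(\fs))=\ell(v)+\ell(d(\fs)),\qquad T_{v\,d(\fs)}=T_vT_{d(\fs)},\qquad m_\rho T_v=q^{\ell(v)}m_\rho.\]
Consequently, if $\sym_\rho\subseteq\sym_\sigma$ and $C$ is the sum of the $T_w$ over the minimal right coset representatives of $\sym_\rho$ in $\sym_\sigma$, then $m_\sigma=m_\rho C=C^\ast m_\rho$.

\item[(B)] (Murphy~\cite{Murphy}) The elements $T_{d(\fs)}^\ast m_\sigma T_{d(\ft)}$, for $\sigma\vdash n$ and $\fs,\ft\in\Std(\sigma)$, form a basis of $\h$. For $\la\vdash n$, those with $\sigma\rhd\la$ span a two-sided ideal $\hla$.

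\item[(C)] If $\xi^+$ is the partition obtained by sorting a composition $\xi$, then $m_\xi\in\h m_{\xi^+}\h$. Hence $m_\xi\in\hla$ whenever some rearrangement of $\xi$ strictly dominates $\la$.
\end{enumerate}

The Specht module $S^\la$ is the image of $M^\la$ in $\h/\hla$.

\subsection{Homomorphisms between Specht modules}

Let $\mu\vdash n$. For $r\geq1$ and $1\leq t\leq\mu_{r+1}$, let $h_{r,t}=\sum T_w$, where $w$ runs over the permutations of $\mu_{<r}+1,\dots,\mu_{<r}+\mu_r+t$ which are increasing on the first $\mu_r$ of these integers and on the last $t$. Let $\I^\mu$ be the right ideal generated by all the elements $m_\mu h_{r,t}$.

\begin{theorem}[{Lyle~\cite[Theorem~2.3]{Lyle}}]\label{Kernel}
For every partition $\mu$ of $n$, we have $\I^\mu=M^\mu\cap\hmu$.
\end{theorem}

Thus a homomorphism defined on $M^\mu$ factors through $S^\mu$ exactly when it kills every $m_\mu h_{r,t}$. The proof is in Section~\ref{KernelProof}.

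Now let $\rho$ and $\nu=(\nu_1,\dots,\nu_b)$ be compositions of $n$. Write $\RowT(\rho,\nu)$ for the set of $\rho$-tableaux with weakly increasing rows in which each $i$ occurs $\nu_i$ times. The \emph{content} of a row is the vector in $\N^b$ whose $i$th coordinate is the number of entries $i$ in that row. A tableau in $\RowT(\rho,\nu)$ is determined by the contents of its rows. Say that $j\in\{1,\dots,n\}$ has \emph{colour} $i$ if it lies in row $i$ of $\ft^\nu$, and let $\nu(\fs)$ be the result of replacing each entry of $\fs$ by its colour. For $\sS\in\RowT(\rho,\nu)$ put
\[x_\sS=\sum_{\fs\in\RStd(\rho),\ \nu(\fs)=\sS}m_\rho T_{d(\fs)}.\]
When $\rho=\la$ is a partition, the tableau homomorphism $\Theta_\sS:M^\nu\to S^\la$ is given by $\Theta_\sS(m_\nu)=\hla+x_\sS$.

\begin{theorem}[{Lyle~\cite[Theorem~2.9]{Lyle}}]\label{Move}
Let $\la=(\la_1,\dots,\la_a)\vdash n$ and $\sS\in\RowT(\la,\nu)$. Fix $1\leq r<a$ and $1\leq d\leq b$, and let $\alpha$ and $\beta$ be the contents of rows $r$ and $r+1$ of $\sS$.
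\begin{enumerate}
\item Put $k=\beta_d$. Then
\[\Theta_\sS=(-1)^kq^{-\binom{k+1}2-k\beta_{<d}}\sum_g q^{g_{<d}}\prod_{i=1}^bq^{g_i\beta_{<i}}\gauss{\beta_i+g_i}{g_i}\,\Theta_{\sU_g}.\]
The sum is over $g\in\N^b$ with $g\leq\alpha$, $|g|=k$ and $g_d=0$. The tableau $\sU_g\in\RowT(\la,\nu)$ agrees with $\sS$ except that rows $r$ and $r+1$ have contents $\alpha+k\eps_d-g$ and $\beta-k\eps_d+g$.
\item Assume that $\la_r=\la_{r+1}$ and put $k=\alpha_d$. Then
\[\Theta_\sS=(-1)^kq^{-\binom k2-k\alpha_{>d}}\sum_g q^{-g_{<d}}\prod_{i=1}^bq^{g_i\alpha_{>i}}\gauss{\alpha_i+g_i}{g_i}\,\Theta_{\sU_g}.\]
The sum is over $g\in\N^b$ with $g\leq\beta$, $|g|=k$ and $g_d=0$. The tableau $\sU_g\in\RowT(\la,\nu)$ agrees with $\sS$ except that rows $r$ and $r+1$ have contents $\alpha-k\eps_d+g$ and $\beta+k\eps_d-g$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{MoveProof}.

\begin{ex}\label{First}
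Take $\la=(4,2)$, $\nu=(2,2,2)$ and $d=2$. Writing $\sU$ for $\Theta_\sU$, part (1) gives
\[\tab(1133,22)=q^{-1}\tab(2233,11)+\tab(1223,13)+q\tab(1122,33).\]
\end{ex}

\section{Proofs}\label{Proofs}

\subsection{Splitting and merging rows}

In each formula below, all tableaux have the same type $\nu$ and differ only in a few consecutive rows. We write $x_\sS$ as $x(\gamma)$, $x(\alpha,\beta)$ and so on, listing just the contents of these rows. For $\alpha,\beta\in\N^b$ put
\[c(\alpha,\beta)=\prod_{i=1}^bq^{\alpha_i\beta_{<i}}\gauss{\alpha_i+\beta_i}{\alpha_i}.\]

\begin{lemma}\label{SplitMerge}
Let $\rho$ be obtained from a composition $\sigma$ by cutting a part $s+t$ into consecutive parts $s,t$. Choose $K\in\h$ with $m_\sigma=Km_\rho$, as in \textup{(A)}.
\begin{enumerate}
\item If $|\gamma|=s+t$ then $x(\gamma)=\sum x(\alpha,\beta)$, summed over $\alpha+\beta=\gamma$ with $|\alpha|=s$.
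\item If $|\alpha|=s$ and $|\beta|=t$ then $Kx(\alpha,\beta)=c(\alpha,\beta)\,x(\alpha+\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), the element $x(\gamma)$ is the sum of all $T_w$ for which the rows of $\nu(\ft^\sigma w)$ have the prescribed contents, and likewise for $x(\alpha,\beta)$ and $\nu(\ft^\rho w)$. Since $\ft^\rho w$ is $\ft^\sigma w$ with one row cut in two, (1) follows.

For (2), let $\fs\in\RStd(\rho)$ index a term of $x(\alpha,\beta)$. Join its two rows and sort the result to obtain $\ft\in\RStd(\sigma)$. By (A),
\[Km_\rho T_{d(\fs)}=m_\sigma T_{d(\fs)}=q^{N}m_\sigma T_{d(\ft)},\]
where $N$ counts the pairs $j>j'$ with $j$ in the upper and $j'$ in the lower of the two rows of $\fs$. Now fix a tableau $\ft$ indexing a term of $x(\alpha+\beta)$. To specify $\fs$ is to choose, for each $i$, which $\alpha_i$ of the $\alpha_i+\beta_i$ entries of colour $i$ in the joined row belong to the upper row. Pairs of different colours always contribute $\sum_i\alpha_i\beta_{<i}$ to $N$. By~\eqref{Gauss}, summing over the choices in colour $i$ gives a factor $\gauss{\alpha_i+\beta_i}{\alpha_i}$. So the total coefficient of $m_\sigma T_{d(\ft)}$ is $c(\alpha,\beta)$.
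\end{proof}

All the relations that we need come from cutting a piece off one row and joining it to a neighbouring row. Versions of them appear in~\cite[Proposition~2.14]{LyleCP} and~\cite[Section~3]{Fayers}.

\begin{proposition}\label{Relations}
Let $\la\vdash n$. Then $\I^\la\subseteq\hla$. Moreover, the following hold for $\la$-tableaux, where the rows displayed are $r$ and $r+1$.
\begin{enumerate}
\item If $|\alpha|=\la_r+t$ and $|\beta|=\la_{r+1}-t$, where $1\leq t\leq\la_{r+1}$, then
\[\sum_{g\leq\alpha,\ |g|=t}c(g,\beta)\,x(\alpha-g,g+\beta)\in\I^\la.\]
\item If $\la_r=\la_{r+1}$, $|\alpha|=\la_r-1$ and $|\beta|=\la_r+1$, then
\[\sum_{g\leq\beta,\ |g|=1}c(\alpha,g)\,x(\alpha+g,\beta-g)\in\hla.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Replace the parts $\la_r,\la_{r+1}$ of $\la$ to form
\[\xi=(\dots,\la_r+t,\la_{r+1}-t,\dots),\qquad\rho=(\dots,\la_r,t,\la_{r+1}-t,\dots).\]
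By (A), we have $m_\xi=m_\rho h_{r,t}$ and $m_\la=Km_\rho$ for some $K$. Hence $m_\la h_{r,t}=Km_\xi$, and (C) shows that $\I^\la\subseteq\hla$. By Lemma~\ref{SplitMerge}, the sum in (1) equals
\[\sum_gKx(\alpha-g,g,\beta)=Kx(\alpha,\beta)\in Km_\xi\h\subseteq\I^\la.\]
For (2), take instead $\xi=(\dots,\la_r-1,\la_r+1,\dots)$ and $\rho=(\dots,\la_r-1,1,\la_r,\dots)$, and again write $m_\la=Km_\rho$. The sum equals $\sum_gKx(\alpha,g,\beta-g)=Kx(\alpha,\beta)\in Km_\xi\h$, and $m_\xi\in\hla$ by (C).
\end{proof}

\subsection{Proof of Theorem~\ref{Kernel}}\label{KernelProof}

\begin{lemma}\label{TooMany}
Let $\mu\vdash n$ and $\sS\in\RowT(\mu,\nu)$. If rows $r$ and $r+1$ of $\sS$ together contain more than $\mu_r$ copies of some entry $d$, then $x_\sS\in\I^\mu$.
\end{lemma}

\begin{proof}
Let these rows have contents $\alpha$ and $\beta$. We use induction on $t=\beta_d$, which is necessarily positive. Apply Proposition~\ref{Relations}(1) to the pair $(\alpha+t\eps_d,\beta-t\eps_d)$. The term with $g=t\eps_d$ is $q^{t\beta_{<d}}x_\sS$. In any other term, the two rows still contain more than $\mu_r$ copies of $d$, but only $g_d<t$ of them are in row $r+1$. These terms lie in $\I^\mu$ by induction, and so $x_\sS$ does too.
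\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kernel}]
Let $L$ be the $R$-span of the elements $m_\mu T_{d(\ft)}$ with $\ft\in\Std(\mu)$. We have $L\cap\hmu=0$ by (B), and $\I^\mu\subseteq M^\mu\cap\hmu$ by Proposition~\ref{Relations}. It is therefore enough to show that $m_\mu T_w\in L+\I^\mu$ for all $w\in\sym_n$. We use induction on $\ell(w)$. By (A) and the definition of $L$, we may assume that $\ft=\ft^\mu w$ is row-standard but not standard, say $\ft(r,j)>\ft(r+1,j)$.

Consider the Garnir belt, which consists of the nodes
\[(r,j),\dots,(r,\mu_r),\ (r+1,1),\dots,(r+1,j).\]
In $\ft^\mu$ these hold consecutive integers $p+1,\dots,p+\mu_r+1$. Put $\nu=(1^p,\mu_r+1,1^{n-p-\mu_r-1})$ and $\sS=\nu(\ft^\mu)$. Lemma~\ref{TooMany} gives
\[x_\sS=\sum_{v\in D}m_\mu T_v\in\I^\mu,\qquad\text{where }D=\{v\in\sym_\nu\mid\ft^\mu v\in\RStd(\mu)\}.\]
The set $D$ has a unique longest element $v_0$, which puts the $j$ smallest entries of the belt in row $r+1$. Since $\ft(r,j)>\ft(r+1,j)$, the belt entries of $\ft$ are in the same relative order as those of $\ft^\mu v_0$. So (A), applied to $\nu$, gives $w=v_0w'$, where $\ell(vw')=\ell(v)+\ell(w')$ for all $v\in\sym_\nu$. Hence
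\[m_\mu T_w=x_\sS T_{w'}-\sum_{v\in D\setminus\{v_0\}}m_\mu T_{vw'}.\]
Each $vw'$ in the last sum is shorter than $w$, which completes the induction.
\end{proof}

\begin{ex}
For $\mu=(2,2)$ and $\ft=\tab(14,23)$ we obtain $\sS=\tab(12,22)$. The induction in Lemma~\ref{TooMany} takes two steps and yields
\[x_\sS=m_\mu(1+T_2+T_2T_3)=m_\mu h_{1,2}-q^{-1}m_\mu h_{1,1}T_3T_2T_1.\]
\end{ex}

\subsection{Proof of Theorem~\ref{Move}}\label{MoveProof}

The theorem says that certain $\Z[q,q^{-1}]$-linear combinations of the elements $x_\sU$ lie in $\hla$. By specialization, it suffices to prove this over $\Z[q,q^{-1}]$ with $q$ an indeterminate. Since $\h/\hla$ is free over this ring by (B), we may extend scalars. So in this subsection $R=\Q(q)$.

Let $\Y$ be the $R$-algebra with generators $y_1,\dots,y_b$ and relations $y_jy_i=qy_iy_j$ for $i<j$. It has a basis of divided powers
\[y^{(\gamma)}=\frac{y_1^{\gamma_1}\cdots y_b^{\gamma_b}}{[\gamma_1]!\cdots[\gamma_b]!},\qquad\gamma\in\N^b.\]
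Reordering a product shows that its structure constants are the coefficients of Lemma~\ref{SplitMerge}:
\begin{equation}\label{Product}
y^{(\alpha)}y^{(\beta)}=c(\alpha,\beta)\,y^{(\alpha+\beta)}.
\end{equation}
We also have the well-known $q$-multinomial theorem (see~\cite{Sch} for two variables): for $p_1,\dots,p_b\in R$,
\begin{equation}\label{Multinomial}
(p_1y_1+\dots+p_by_b)^k=[k]!\sum_{|g|=k}p_1^{g_1}\cdots p_b^{g_b}\,y^{(g)}.
\end{equation}
This follows from~\eqref{Product} by induction on $k$, because $\sum_iq^{g_{<i}}[g_i]=[\,|g|\,]$. Put $z=y_1+\dots+y_b$.

\begin{lemma}\label{Eliminate}
Let $\beta\in\N^b$, $1\leq d\leq b$ and $k=\beta_d$. Modulo the right ideal $z\Y$,
\[y^{(\beta)}\equiv(-1)^kq^{-\binom k2-k\beta_{<d}}\sum_{|g|=k,\ g_d=0}q^{-g_{>d}}c(g,\beta)\,y^{(\beta-k\eps_d+g)}.\]
\end{lemma}

\begin{proof}
Put $u=\sum_{i<d}y_i$ and $v=\sum_{i>d}y_i$, and let $f_j=u+q^jv$ for $j\in\Z$, so that $z=y_d+f_0$. From $y_du=quy_d$, $vy_d=qy_dv$ and $vu=quv$ we obtain
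\[f_jy_d=q^{-1}y_df_{j+2},\qquad f_if_{j+1}=u^2+(q^{i+1}+q^{j+1})uv+q^{i+j+1}v^2=f_jf_{i+1}.\]
Using each of these identities $m$ times, we find that
\[f_{m-1}^m\,y_d=q^{-m}y_df_{m+1}^m\equiv-q^{-m}f_0f_{m+1}^m=-q^{-m}f_m^{m+1}\qquad(m\geq0).\]
Congruences modulo $z\Y$ may be multiplied on the right, so induction gives
\begin{equation}\label{Key}
y_d^k\equiv(-1)^kq^{-\binom k2}(u+q^{k-1}v)^k.
\end{equation}
Expand the right side by~\eqref{Multinomial}, divide by $[k]!$ and multiply on the right by $y^{(\beta-k\eps_d)}$. By~\eqref{Product}, the result is
\[q^{k\beta_{<d}}y^{(\beta)}\equiv(-1)^kq^{-\binom k2}\sum_{|g|=k,\ g_d=0}q^{(k-1)g_{>d}}\,c(g,\beta-k\eps_d)\,y^{(\beta-k\eps_d+g)}.\]
Finally, $c(g,\beta-k\eps_d)=q^{-kg_{>d}}c(g,\beta)$ when $g_d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Move}]
Put $\tau=\alpha+\beta$ and keep all rows other than $r$ and $r+1$ as they are in $\sS$. Define a linear map $\phi:\Y\to S^\la$ by
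\[\phi(y^{(\gamma)})=\begin{cases}\hla+x(\tau-\gamma,\gamma),&\gamma\leq\tau\text{ and }|\gamma|=\la_{r+1},\\0,&\text{otherwise.}\end{cases}\]
By~\eqref{Product}, $zy^{(\gamma)}=\sum_{|g|=1}c(g,\gamma)y^{(g+\gamma)}$. If $\gamma\leq\tau$ and $|\gamma|=\la_{r+1}-1$, then $\phi$ kills this sum by Proposition~\ref{Relations}(1), applied to $(\tau-\gamma,\gamma)$ with $t=1$. For any other $\gamma$, it kills each term. Hence $\phi(z\Y)=0$.

Now apply $\phi$ to Lemma~\ref{Eliminate}. The left side becomes $\Theta_\sS(m_\nu)$. On the right, $y^{(\beta-k\eps_d+g)}$ becomes $\Theta_{\sU_g}(m_\nu)$ if $g\leq\alpha$, and $0$ otherwise. Since $-\binom k2-g_{>d}=-\binom{k+1}2+g_{<d}$, this is part (1).

For part (2), where $\la_r=\la_{r+1}$, define $\phi'$ in the same way as $\phi$ but with $x(\gamma,\tau-\gamma)$ in place of $x(\tau-\gamma,\gamma)$. As $y^{(\gamma)}z=\sum_{|g|=1}c(\gamma,g)y^{(\gamma+g)}$, Proposition~\ref{Relations}(2) gives $\phi'(\Y z)=0$. The anti-automorphism $y_i\mapsto y_{b+1-i}$ of $\Y$ fixes $z$ and reverses the index of each $y^{(\gamma)}$. Apply it to Lemma~\ref{Eliminate}, taken for the reverse of $\alpha$ and the index $b+1-d$. With $k=\alpha_d$, we obtain
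\[y^{(\alpha)}\equiv(-1)^kq^{-\binom k2-k\alpha_{>d}}\sum_{|g|=k,\ g_d=0}q^{-g_{<d}}\prod_{i=1}^bq^{g_i\alpha_{>i}}\gauss{\alpha_i+g_i}{g_i}\,y^{(\alpha-k\eps_d+g)}\]
modulo $\Y z$. The image of this congruence under $\phi'$ is part (2).
\end{proof}

\begin{ex}
For $b=3$ and $d=k=2$, the congruence~\eqref{Key} reads
\[y_2^2\equiv q^{-1}(y_1+qy_3)^2=q^{-1}y_1^2+[2]\,y_1y_3+q\,y_3^2.\]
Dividing by $[2]$ and applying $\phi$ gives the relation in Example~\ref{First}.
\end{ex}

\section{Dipper--James Specht modules}\label{DJ}

Let $R$ and $q$ be arbitrary again. Lyle also states Theorem~\ref{Move} for the Specht modules of Dipper and James~\cite[Theorem~4.2]{Lyle}, and indicates that her proof can be repeated in that setting. It can instead be deduced from the cellular version.

Let $\la'$ be the conjugate of $\la\vdash n$ and put $n_{\la'}=\sum_{w\in\sym_{\la'}}(-q)^{-\ell(w)}T_w$. Let $w_\la$ be the permutation for which $\ft^\la w_\la$ contains $1,\dots,n$ in order down successive columns. The Specht module of~\cite{DJ} is $S(\la)=m_\la T_{w_\la}n_{\la'}\h$. For $\sS\in\RowT(\la,\nu)$, the tableau homomorphism $\varphi_\sS:S(\la)\to M^\nu$ is the restriction of the homomorphism $M^\la\to M^\nu$ which sends $m_\la$ to the double coset sum $x_\sS^\ast$.

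\begin{corollary}
Both parts of Theorem~\ref{Move} hold with $\varphi$ in place of $\Theta$.
\end{corollary}

\begin{proof}
By~\cite[Lemma~4.1]{DJ}, we have $m_\sigma\h n_{\la'}=0$ for every partition $\sigma\rhd\la$, so that $\hla n_{\la'}=0$. Suppose that $\sum_\sU a_\sU\Theta_\sU=0$ with $a_\sU\in R$, that is, $\sum_\sU a_\sU x_\sU\in\hla$. The ideal $\hla$ is stable under $\ast$, so $\sum_\sU a_\sU x_\sU^\ast T_{w_\la}n_{\la'}=0$. Thus $\sum_\sU a_\sU\varphi_\sU$ kills the generator of $S(\la)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} K.~Akin, D.~A.~Buchsbaum and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem{Brundan} J.~Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.

\bibitem{Corlett} K.~Corlett, \emph{Homomorphisms between Specht modules of the Ariki--Koike algebra}, arXiv:1108.3672.

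\bibitem{DJ} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{52} (1986), 20--52.

\bibitem{Fayers} M.~Fayers, \emph{An algorithm for semistandardising homomorphisms}, J. Algebra \textbf{364} (2012), 38--51; arXiv:1109.4522.

\bibitem{FM} M.~Fayers and S.~Martin, \emph{Homomorphisms between Specht modules}, Math. Z. \textbf{248} (2004), 395--421.

\bibitem{HH} M.~Hashimoto and T.~Hayashi, \emph{Quantum multilinear algebra}, T\^ohoku Math. J. \textbf{44} (1992), 471--521.

\bibitem{James} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{LyleCP} S.~Lyle, \emph{Some $q$-analogues of the Carter--Payne theorem}, J. Reine Angew. Math. \textbf{608} (2007), 93--121.

\bibitem{Lyle} S.~Lyle, \emph{On homomorphisms indexed by semistandard tableaux}, arXiv:1101.3192.

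\bibitem{MS} M.~Maliakas and D.-D.~Stergiopoulou, \emph{On homomorphisms into Weyl modules corresponding to partitions with two parts}, arXiv:2107.11842.

\bibitem{Mathas} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, American Mathematical Society, 1999.

\bibitem{Murphy} G.~E.~Murphy, \emph{The representations of Hecke algebras of type $A_n$}, J. Algebra \textbf{173} (1995), 97--121.

\bibitem{Sch} M.-P.~Sch\"utzenberger, \emph{Une interpr\'etation de certaines solutions de l'\'equation fonctionnelle $F(x+y)=F(x)F(y)$}, C. R. Acad. Sci. Paris \textbf{236} (1953), 352--353.

\end{thebibliography}

\end{document}
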